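\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Nset}{\mathbb{N}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Sset}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Thoma's theorem from a single inequality]{Thoma's theorem from a single inequality for\\
characters of the infinite symmetric group $\Sset_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Thoma's classification of the extremal characters of
$\Sset_\infty$, working in the group algebra and using no representations. Summing
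many copies of one element yields an inequality for the values of a character on
cycles. Its first case shows that these values are the moments of a measure $\mu$.
The other cases show that $\mu(dt)/|t|$ takes integer values, and this is Thoma's
formula. The argument descends from Okounkov's spectral proof, but needs neither its
operators nor its separate proof that $\mu$ is discrete.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\Sset_\infty$ be the group of those permutations of $\Nset_0=\{0,1,2,\ldots\}$
which move only finitely many points. A \emph{character} of $\Sset_\infty$ is a
positive definite class function with value $1$ at the identity. The characters form
a convex set, whose extreme points were found by Thoma \cite{Thom64}. We write
$m_k(\sigma)$ for the number of cycles of length $k$ of a permutation $\sigma$.

\begin{Theorem}[Thoma]\label{thm:thoma}
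The extremal characters of $\Sset_\infty$ are exactly the functions
\begin{equation}\label{eq:thoma}
\chi_{a,b}(\sigma)=\prod_{k=2}^\infty
\Big(\sum_{i=1}^\infty a_i^k+(-1)^{k-1}\sum_{j=1}^\infty b_j^k\Big)^{m_k(\sigma)},
\end{equation}
where
\begin{equation}\label{eq:parameters}
a_1\ge a_2\ge\cdots\ge0,\qquad b_1\ge b_2\ge\cdots\ge0,\qquad
\sum_{i=1}^\infty a_i+\sum_{j=1}^\infty b_j\le1 .
\end{equation}
Different pairs $(a,b)$ give different characters.
\end{Theorem}

Thoma reduced the problem to the classification of totally positive sequences, a
result of complex function theory obtained earlier by Edrei \cite{Edre52}. Vershik
and Kerov \cite{VeKe81b} derived the theorem from the asymptotics of the characters
of finite symmetric groups, see also \cite{KOO98,BoOl17}. Bufetov and Gorin
\cite{BuGo15} combined a monotonicity property of the Young graph with a law of large
numbers, and Vershik and Tsilevich \cite{VeTs21} treated the discrete case by means
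of the RSK algorithm. Further proofs are listed in \cite{Vers18}.

Closest to the present paper, and the simplest known to us, is the spectral proof of
Okounkov \cite{Okou94,Okou99}. It has three stages. First, with the help of
Olshanski's semigroups \cite{Olsh90}, one constructs commuting operators $A_i$ as
weak limits of represented transpositions and computes their joint moments with
permutations. Second, an estimate for spectral projections shows that their spectral
measure $\mu$ is discrete. Third, symmetrizers and antisymmetrizers are applied at
each atom $t\neq0$ to show that $\mu(\{t\})/|t|$ is an integer. Gohm and K\"ostler
\cite{GoKo10} carry out these stages inside a von Neumann algebra, starting from a
noncommutative de Finetti theorem. A second proof in \cite[Section 2.4]{Okou99} uses
$\mu$ to shorten Thoma's argument with totally positive sequences.

We keep the measure $\mu$ and the idea of the third stage, both of which are
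Okounkov's. Our contribution is to remove the first two stages, by one observation
each.
\begin{enumerate}
\item The operators serve only to prove an inequality between numbers. This
inequality follows directly from positive definiteness, applied to a sum of many
copies of one element of the group algebra.
\item After inserting the weight $|t|^{-1/2}$, the integrality argument works for a
whole interval instead of a single atom. Discreteness of $\mu$ is then a consequence
and no longer a prerequisite.
\end{enumerate}
No Hilbert spaces, Young diagrams or symmetric functions occur. Apart from
Weierstrass approximation and basic measure theory, we quote only Hamburger's theorem
that a positive functional on $\Rset[t]$ is given by a measure.

In Section \ref{section:basics} we fix notation and prove two elementary lemmas. In
Section \ref{section:multiplicative} we show that a character is extremal if and only
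if it is multiplicative. Section \ref{section:measures} contains the inequality and
deduces formula \eqref{eq:thoma} from it. In Section \ref{section:completion} we check
that every $\chi_{a,b}$ is a character, which completes the proof. Sections
\ref{section:multiplicative} and \ref{section:completion} follow known lines and are
included to make the proof self-contained.

\section{Some basics on characters and cycles}\label{section:basics}

Two elements of $\Sset_\infty$ are conjugate if and only if they have the same cycle
type. In particular $\sigma$ is conjugate to $\sigma^{-1}$. Hence a positive definite
class function $f$ is real, and it satisfies $|f|\le f(1)$, where $1$ denotes the
identity. We extend functions on $\Sset_\infty$ linearly to the real group algebra
$\Rset\Sset_\infty$, which carries the involution $\sigma^*=\sigma^{-1}$. A real class
function $f$ is positive definite if and only if $f(x^*x)\ge0$ for all
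$x\in\Rset\Sset_\infty$. Permutations are called \emph{disjoint} if no point is moved
by two of them.

The first lemma is a form of the familiar fact that the terms of an infinite
exchangeable sequence cannot be negatively correlated, compare \cite{Aldo85}.

\begin{Lemma}\label{lem:copies}
Let $\chi$ be a character and $x_1,x_2,\ldots\in\Rset\Sset_\infty$. Suppose that
$\chi(x_r^*x_r)\le M$ for all $r$, and that $\chi(x_r^*x_s)=\kappa$ for all $r\ne s$.
Then $\kappa\ge0$.
\end{Lemma}

\begin{proof}
For $x=x_1+\cdots+x_N$ we have $0\le\chi(x^*x)\le NM+N(N-1)\kappa$. Divide by $N^2$
and let $N\to\infty$.
\end{proof}

\begin{Lemma}\label{lem:insert}
Let $\pi\in\Sset_\infty$ and let $z=(i,q_1,\ldots,q_k)$ be a cycle such that $\pi$
fixes $q_1,\ldots,q_k$. Then both $\pi z$ and $z\pi$ have the same orbits as $\pi$,
except that $q_1,\ldots,q_k$ are added to the orbit of $i$.
\end{Lemma}

\begin{proof}
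In $\pi z$ the step $i\mapsto\pi(i)$ is replaced by
$i\mapsto q_1\mapsto\cdots\mapsto q_k\mapsto\pi(i)$. In $z\pi$ the step
$\pi^{-1}(i)\mapsto i$ is replaced by
$\pi^{-1}(i)\mapsto q_1\mapsto\cdots\mapsto q_k\mapsto i$. Nothing else changes.
\end{proof}

\section{Extremality and Thoma multiplicativity}\label{section:multiplicative}

A character $\chi$ is called \emph{multiplicative} if
$\chi(\sigma\tau)=\chi(\sigma)\chi(\tau)$ whenever $\sigma$ and $\tau$ are disjoint.
The following criterion is \cite[Satz 1]{Thom64}.

\begin{Theorem}[Thoma multiplicativity]\label{thm:mult}
A character is extremal if and only if it is multiplicative.
\end{Theorem}

\begin{proof}
Let $\chi$ be extremal and fix $\tau\in\Sset_\infty$. Put
$\psi(\sigma):=\chi(\sigma\tau')$, where $\tau'$ is any conjugate of $\tau$ which is
disjoint from $\sigma$. The cycle type of $\sigma\tau'$ depends only on the cycle
types of $\sigma$ and $\tau$, so $\psi$ is a well defined real class function. Given
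$x\in\Rset\Sset_\infty$, choose $\tau'$ disjoint from every permutation occurring in
$x$, and let $y=x(1\pm\tau')$. Then
\[
0\le\chi(y^*y)=\chi\big(x^*x\,(2\pm\tau'\pm\tau'^{-1})\big)=2(\chi\pm\psi)(x^*x).
\]
Thus $\chi+\psi$ and $\chi-\psi$ are positive definite class functions with sum
$2\chi$. Each is a nonnegative multiple of a character, so by extremality each is a
multiple of $\chi$. Evaluation at the identity gives $\psi=\chi(\tau)\chi$. Hence
$\chi$ is multiplicative.

For the converse fix $\sigma$, and choose pairwise disjoint conjugates
$\sigma_1,\sigma_2,\ldots$ of it. If $\varphi$ is any character, then Lemma
\ref{lem:copies} with $x_r=\sigma_r-\varphi(\sigma)1$ gives
$\varphi(\sigma_1\sigma_2)\ge\varphi(\sigma)^2$. Now let $\chi$ be multiplicative, and
suppose that $\chi=\frac12(\varphi+\varphi')$ with characters $\varphi,\varphi'$. Then
\[
\chi(\sigma)^2=\chi(\sigma_1\sigma_2)
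\ge\tfrac12\big(\varphi(\sigma)^2+\varphi'(\sigma)^2\big)
=\chi(\sigma)^2+\tfrac14\big(\varphi(\sigma)-\varphi'(\sigma)\big)^2 .
\]
Hence $\varphi=\varphi'$, and $\chi$ is extremal.
\end{proof}

\section{Thoma measures from a single inequality}\label{section:measures}

Throughout this section $\chi$ is a multiplicative character. It is determined by its
values $c_k$ on cycles of length $k$, where $c_1=1$. We encode these values in the
linear functional
\[
L\colon\Rset[t]\to\Rset,\qquad L(t^{k-1}):=c_k\qquad(k\ge1).
\]
Our aim is to identify $L$. The terminology is that of \cite{Okou99,GoKo10}.

\begin{Definition}\label{def:thoma-measure}
A \emph{Thoma measure} is a probability measure on $[-1,1]$ of the form
\[
\mu_{a,b}=\sum_i a_i\,\delta_{a_i}+\sum_j b_j\,\delta_{-b_j}
+\Big(1-\sum_i a_i-\sum_j b_j\Big)\delta_0 ,
\]
with $a$ and $b$ as in \eqref{eq:parameters}.
\end{Definition}

\begin{Theorem}\label{thm:measure}
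The functional $L$ is integration against a Thoma measure $\mu_{a,b}$. Consequently
$\chi=\chi_{a,b}$.
\end{Theorem}

The proof rests on the following inequality. Let $\Sset_n\subset\Sset_\infty$ be the
group of permutations of $\{0,\ldots,n-1\}$. For $\sigma\in\Sset_n$ let $\cO(\sigma)$
be the set of orbits of $\sigma$ in $\{0,\ldots,n-1\}$, fixed points included.

\begin{Proposition}\label{prop:inequality}
For all $g\in\Rset[t]$, $n\ge1$ and $\varepsilon\in\{1,-1\}$,
\begin{equation}\label{eq:inequality}
\sum_{\sigma\in\Sset_n}\ \prod_{V\in\cO(\sigma)}
L\big((\varepsilon t)^{|V|-1}\,g^{2|V|}\big)\ \ge\ 0 .
\end{equation}
\end{Proposition}

\begin{proof}
Write $g=\sum_{k=0}^d g_kt^k$. Choose pairwise disjoint $d$-element sets
$Q_{r,i}\subset\{n,n+1,\ldots\}$, indexed by $r\ge1$ and $0\le i<n$. For
$0\le k\le d$ let $z_{r,i}(k):=(i,q_1,\ldots,q_k)$, where $q_1,\ldots,q_k$ are the
first $k$ points of $Q_{r,i}$. In particular $z_{r,i}(0)=1$. Put
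\[
y_r:=\prod_{i=0}^{n-1}\Big(\sum_{k=0}^d g_k\,z_{r,i}(k)\Big),\qquad
p:=\frac1{n!}\sum_{\sigma\in\Sset_n}\varepsilon^{\,n-|\cO(\sigma)|}\,\sigma,\qquad
x_r:=p\,y_r .
\]
The element $p$ is the symmetrizer or the antisymmetrizer of $\Sset_n$, so $p^*p=p$
and $x_r^*x_s=y_r^*\,p\,y_s$. Since $|\chi|\le1$ on $\Sset_\infty$, we have
$\chi(x_r^*x_r)\le(\sum_k|g_k|)^{2n}$ for all $r$.

Now let $r\ne s$ and $\sigma\in\Sset_n$. Then $y_r^*\sigma y_s$ is the sum of the
permutations
\[
\pi=\Big(\prod_{i=0}^{n-1}z_{r,i}(k_i)\Big)^{-1}\,\sigma\,
\Big(\prod_{i=0}^{n-1}z_{s,i}(l_i)\Big)\qquad(0\le k_i,l_i\le d)
\]
with coefficients $\prod_i g_{k_i}g_{l_i}$. The $2n$ sets $Q_{r,i}$, $Q_{s,i}$ are
pairwise disjoint and pointwise fixed by $\sigma$, so Lemma \ref{lem:insert} applies
to each of the $2n$ cycles in turn. It shows that every $V\in\cO(\sigma)$ grows to an
orbit of $\pi$ of length $|V|+\sum_{i\in V}(k_i+l_i)$, and that $\pi$ fixes all points
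outside these orbits. By multiplicativity,
\[
\chi(\pi)=\prod_{V\in\cO(\sigma)}L\Big(t^{|V|-1}\prod_{i\in V}t^{k_i}t^{l_i}\Big).
\]
Each of the indices $k_i,l_i$ occurs in exactly one factor. Summation with the
coefficients $\prod_i g_{k_i}g_{l_i}$ therefore replaces each $t^{k_i}$ and each
$t^{l_i}$ by $g$:
\[
\chi(y_r^*\sigma y_s)=\prod_{V\in\cO(\sigma)}L\big(t^{|V|-1}g^{2|V|}\big).
\]
As $n-|\cO(\sigma)|=\sum_V(|V|-1)$, the left side of \eqref{eq:inequality} equals
$n!\,\chi(x_r^*x_s)$ for all $r\ne s$. It is nonnegative by Lemma \ref{lem:copies}.
\end{proof}

We use Hamburger's theorem in the following form, see \cite[Chapter 3]{Schm17}:
\emph{if a linear functional $L$ on $\Rset[t]$ satisfies $L(g^2)\ge0$ for all
$g\in\Rset[t]$, then there is a positive Borel measure $\mu$ on $\Rset$ such that
$L(f)=\int f\,d\mu$ for all $f\in\Rset[t]$.}

\begin{proof}[Proof of Theorem \ref{thm:measure}]
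For $n=1$ inequality \eqref{eq:inequality} says that $L(g^2)\ge0$. So $L$ is
integration against a measure $\mu$. Since $L(1)=1$ and $L(t^{2k})\le1$ for all $k$,
this is a probability measure concentrated on $[-1,1]$. Define a measure $\nu$ on
$[-1,1]\setminus\{0\}$ by
\[
\nu(dt):=\frac{\mu(dt)}{|t|}.
\]

Let $0<u\le1$ and let $B$ be one of the intervals $[u,1]$, $[-1,-u]$. We claim that
the finite number $w:=\nu(B)$ is an integer. Choose $\varepsilon$ such that
$\varepsilon t=-|t|$ on $B$, and consider the function
\[
h(t):=\begin{cases}|t|^{-1/2}&\text{if }t\in B,\\ 0&\text{otherwise.}\end{cases}
\]
On $[-1,1]$ it is the bounded pointwise limit, as $m\to\infty$, of the continuous
functions $\max(|t|,u)^{-1/2}\max(0,1-m\dist(t,B))$. By the Weierstrass theorem it is
also a bounded pointwise limit of polynomials. By dominated convergence,
\eqref{eq:inequality} remains true with $h$ in place of $g$ and with
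$\int\cdot\,d\mu$ in place of $L$. But for every $k\ge1$,
\begin{equation}\label{eq:weight}
\int(\varepsilon t)^{k-1}h^{2k}\,d\mu
=\int_B\frac{(-|t|)^{k-1}}{|t|^{k}}\,\mu(dt)=(-1)^{k-1}w .
\end{equation}
Hence, for every $n\ge1$,
\begin{equation}\label{eq:falling}
0\le\sum_{\sigma\in\Sset_n}(-1)^{n-|\cO(\sigma)|}\,w^{|\cO(\sigma)|}
=w(w-1)\cdots(w-n+1).
\end{equation}
The equality here follows by induction on $n$: a new point either becomes a fixed
point, which contributes a factor $w$, or is inserted into a cycle after one of the
$n-1$ old points, which contributes a factor $-1$ each time. If $w$ were not an
integer, then for $n=\lfloor w\rfloor+2$ the last factor in \eqref{eq:falling} would
be negative and all others positive. This proves the claim.

Thus the nonincreasing function $u\mapsto\nu([u,1])$ is integer valued on $(0,1]$,
and so is $u\mapsto\nu([-1,-u])$. This means that $\nu$ is a sum of unit point masses,
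with repetitions allowed, of which only finitely many lie outside any given
neighbourhood of $0$. List their positions as $a_1\ge a_2\ge\cdots$ in $(0,1]$ and
$-b_1\le-b_2\le\cdots$ in $[-1,0)$, and extend a finite list by zeros. Then
$\sum_ia_i+\sum_jb_j=1-\mu(\{0\})\le1$ and $\mu=\mu_{a,b}$. For $k\ge2$ we obtain
\begin{equation}\label{eq:moments}
c_k=\int t^{k-1}\,\mu_{a,b}(dt)=\sum_ia_i^k+(-1)^{k-1}\sum_jb_j^k ,
\end{equation}
and $\chi=\chi_{a,b}$ by multiplicativity.
\end{proof}

\begin{Remark}
In the language of \cite{Okou99,GoKo10}, the cycle $z_{r,i}(k)$ stands in for the
operator $A_i^k$, and \eqref{eq:inequality} expresses that $p\prod_ig(A_i)^2$ has
nonnegative trace. There the computation \eqref{eq:falling} is made with the indicator
function of an atom in place of $h$. For the indicator function of a general set $B$
one meets the integrals $\int_Bt^{k-1}\mu(dt)$, and the sum over $\Sset_n$ no longer
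factorizes. The weight in $h$ makes \eqref{eq:weight} independent of $k$ up to sign,
which is why atoms need not be found beforehand. One may think of $\nu(B)$ as a
dimension. The same use of exterior powers to prove that a dimension is an integer
occurs in Deligne's work on tensor categories \cite[Section 7]{Deli90}.
\end{Remark}

\section{Completion of the proof and random Young subgroups}\label{section:completion}

It remains to show that all parameters occur. We use the random colouring behind the
construction of Vershik and Kerov \cite{VeKe81a}, in the form of a random Young
subgroup with a sign, compare \cite{Vers11,Thoms18}.

\begin{Proposition}\label{prop:existence}
If $a$ and $b$ satisfy \eqref{eq:parameters}, then $\chi_{a,b}$ is a multiplicative
character.
\end{Proposition}

\begin{proof}
By its form, $\chi_{a,b}$ is a real multiplicative class function with value $1$ at
the identity. We have to show that it is positive definite.

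Let $X_0,X_1,\ldots$ be independent random variables, each taking the value $i$ with
probability $a_i$ and the value $-j$ with probability $b_j$ (for $i,j\ge1$), the
remaining probability being spread uniformly over the interval $(0,1)$. Consider the
random subgroup
\[
H:=\{\sigma\in\Sset_\infty\mid X_{\sigma(q)}=X_q\text{ for all }q\in\Nset_0\}.
\]
For $\sigma\in H$ let $\theta(\sigma)$ be the sign of the restriction of $\sigma$ to
$\{q\mid X_q<0\}$, and for $\sigma\notin H$ let $\theta(\sigma)=0$. Since $\theta$ is
a homomorphism from $H$ to $\{1,-1\}$ and vanishes outside $H$, every
$x=\sum_\sigma\xi_\sigma\sigma\in\Rset\Sset_\infty$ satisfies
\[
\theta(x^*x)=\sum_{\rho}\Big(\sum_{\tau\in H}\xi_{\rho\tau}\,\theta(\tau)\Big)^2\ge0 ,
\]
where $\rho$ runs through representatives of the left cosets of $H$.

On the other hand, $\theta(\sigma)$ is a product of independent factors, one for each
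orbit $V$ of $\sigma$ of length $k\ge2$. The factor is $1$ if $X$ is constant and
positive on $V$, it is $(-1)^{k-1}$ if $X$ is constant and negative on $V$, and it is
$0$ otherwise. Almost surely no value in $(0,1)$ is taken twice, so the factor has
expectation $\sum_ia_i^k+(-1)^{k-1}\sum_jb_j^k$. Hence $\chi_{a,b}(\sigma)$ is the
expectation of $\theta(\sigma)$, and $\chi_{a,b}(x^*x)\ge0$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:thoma}]
By Theorem \ref{thm:mult} the extremal characters are the multiplicative ones. By
Theorem \ref{thm:measure} and Proposition \ref{prop:existence} these are exactly the
functions $\chi_{a,b}$. Finally, by \eqref{eq:moments} the character $\chi_{a,b}$
determines the moments of $\mu_{a,b}$, and hence, by the Weierstrass theorem, the
measure itself. A number $t>0$ occurs $\mu_{a,b}(\{t\})/t$ times in $a$ and
$\mu_{a,b}(\{-t\})/t$ times in $b$. So $\chi_{a,b}$ determines $a$ and $b$.
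\end{proof}

\end{document}
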